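# CHERN–SIMONS INVARIANTS AND SPECTRAL NETWORKS OF ARBITRARY RANK

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** A flat complex vector bundle $E$ on a closed spin 3-manifold $X$ has a Chern–Simons invariant $CS(X,E)=\int_W ch_2\in\mathbb C/\mathbb Z$. Here $W$ is any spin 4-manifold with boundary $X$ over which $E$ has been extended as a bundle with connection. For $SL_N$-bundles this is the classical invariant, and the spin structure plays no role. For line bundles it is the abelian spin invariant $\frac12\int_W c_1^2$.

Let $\pi:\tilde X\to X$ be an $N$-sheeted covering with simple branching. A *spectral network* is a system of walls in $X$ labeled by ordered pairs of sheets; three of them, the *prongs*, issue from the branch locus. An *abelianization* of $E$ identifies it, off the walls, with the direct image of a flat line bundle $L$, and the identification jumps by unipotent matrices across the walls (see 2.1). Freed and Neitzke [FN] proved that for $SL_2$ the Chern–Simons theory of $E$ is the abelian theory of $L$. The extension to higher rank is among the problems listed in [KKRTT], 24.2. We solve it for $GL_N$ and $SL_N$, and determine which bundles can be abelianized after adding a trivial summand.

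(a) Let $X$ be a compact manifold of any dimension, and $R$ any commutative ring of coefficients. The monodromy of $L$ around the ramification locus is $-1$. Fix a $\{\pm1\}$-local system $\delta$ with the same property, so that $L=\delta\otimes L'$ with $L'$ defined on all of $\tilde X$. We construct a Gysin map $\pi_!$ in cohomology with coefficients in the spectrum $K(R)$, depending only on $\pi$, the prongs and $\delta$, and for every abelianization a homotopy
$$[E]=\pi_![L'].\tag{0.1.1}$$
If $X$ and $\tilde X$ are closed spin 3-manifolds and $\delta$ is the difference of their spin structures, this gives
$$CS(X,E)=CS(\tilde X,L')+\kappa,\qquad 24\kappa=0,\tag{0.1.2}$$
where $\kappa$ depends only on $\pi$, the prongs and the spin structures.

(b) In dimension 3 one also allows, as in [FN], finitely many *vertices*, over which two of the sheets form a cone over a torus. An abelianization has a cross-ratio $z_v$ at each vertex $v$. We show that the Bloch invariant of $E$ is
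$$\beta(E)=\sum_v[z_v].\tag{0.1.3}$$

(c) Equality (0.1.3) is the only stable obstruction. Let $E$ be any flat complex bundle on a closed connected oriented 3-manifold, and suppose $\beta(E)=[z_1]+\dots+[z_m]$. Then, for some $k$, the bundle $E\oplus\mathbb C^k$ is abelianized by a network with exactly $m$ vertices, whose cross-ratios are the $z_i$. So the least possible number of vertices is the length of $\beta(E)$ as a sum of symbols. In particular, vertices can be avoided if and only if $\beta(E)=0$.

*Example.* Let $X$ be hyperbolic, and let $E$ be the $(N-1)$-st symmetric power of a lift of its holonomy to $SL_2(\mathbb C)$. The Bloch–Wigner dilogarithm of $\beta(E)$ is $\pm\frac{N^3-N}{6}\operatorname{vol}(X)$, see [GTZ]. By (b), any network that abelianizes $E\oplus\mathbb C^k$ has at least $(N^3-N)\operatorname{vol}(X)/6v_3$ vertices, where $v_3$ is the volume of the regular ideal tetrahedron.

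The method is as follows. We view a network as a family of partial orders on the fibers of $\pi$, and an abelianization as a family of filtrations indexed by them. By additivity, $K$-theory does not distinguish filtered modules from graded ones. Hence $[E]$ lifts to a cycle on $\tilde X$ with coefficients in $K(R)$, which near each point depends only on the corresponding subquotient of $E$. Along the branch locus that subquotient is a line bundle times a fixed object defined over $\mathbb Z$, which gives (a). At a vertex it depends on one parameter, which gives (b). For (c) we reverse the procedure, using Volodin's model of $K$-theory.

*Remarks.* (i) The homotopy (0.1.1) is compatible with restriction and with change of $R$. So it applies to manifolds with boundary and to algebraic families of flat bundles.

(ii) We do not treat other reductive groups, or degenerate networks other than those with vertices. We do not compute $\kappa$, and (b) disregards torsion.

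**0.2.** Spectral networks on surfaces are due to Gaiotto, Moore and Neitzke [GMN]. An abelianization of quantum Chern–Simons theory was proposed by Cecotti, Córdova and Vafa [CCV]. Its classical version for double coverings is the subject of [FN], where the vertices and the network of 3.1 were introduced, and where the invariance of the theory in unipotent directions is a key step. For $SL_N$, dilogarithm formulas attached to a triangulation were known before, see [GTZ], [DGG]. Ekholm, Longhi, Park and Shende [ELPS] construct maps of skein modules for Lagrangian branched coverings of any degree.

Lifting a point of a $K$-theory spectrum to a cycle by means of additivity is a technique found in [DWW] and in [B], §4. Filtrations indexed by a varying ordered set go back to Deligne's treatment of Stokes structures. Part (c) rests on theorems of Suslin [S1] and of Berstein and Edmonds [BE].

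**0.3.** *Plan.* §1 deals with filtered local systems in general. Statements (a), (b), (c) are proved in §§2, 3, 4.

*Notation.* Spaces are polyhedra and maps are piecewise linear; smooth objects are triangulated. A *covering*, without an adjective, is finite and unbranched. Modules, and the fibers of local systems, are finitely generated and projective over $R$. We write $K=K(R)$ for the connective $K$-theory spectrum. Standard facts about the $K$-groups of $\mathbb Z$, $\mathbb Q$, $\mathbb C$ can be found in [W].

For a spectrum $M$ we denote by $M^Y$ the function spectrum, and put $M^0(Y)=\pi_0M^Y$. A local system $E$ on $Y$ defines a point $[E]$ of $K^Y$. An equality between points of a spectrum means a specified path. A stable framing of a closed $n$-manifold $X$ defines $\int_X:M^0(X)\to\pi_nM$.

## 1. Filtered local systems

**1.1.** Let $I$ be a finite poset. An *$I$-filtration* on a module $V$ is a family of submodules $V_J$, indexed by the downward closed subsets $J\subset I$, such that $V_J=\bigoplus_{i\in J}V_i$ for some decomposition $V=\bigoplus V_i$. Put $\operatorname{gr}_iV=V_{\le i}/V_{<i}$. The $I$-filtered modules form an additive category $\mathcal S(I)$; we take its $K$-theory with respect to split exact sequences. If the order is discrete, these are the $I$-graded modules, and $K(\mathcal S(I))=I_+\wedge K$.

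A monotone map $f:I\to I'$ defines the *coarsening* $f_*:\mathcal S(I)\to\mathcal S(I')$, by $(f_*V)_{J'}=V_{f^{-1}J'}$. Let $I_f$ be the set $I$ with only those relations that hold inside the fibers of $f$. Let $\iota:\mathcal S(I_f)\to\mathcal S(I)$ be the coarsening along the identity map.

For $a\in I'$, the module $\operatorname{gr}_af_*V$ has an $f^{-1}(a)$-filtration, given by the images of the $V_{J\cup f^{-1}(<a)}$. Summing over $a$, we get a functor $\operatorname{gr}_f:\mathcal S(I)\to\mathcal S(I_f)$, and $\operatorname{gr}_f\iota=\mathrm{id}$. When $f$ is the identity we write $\operatorname{gr}$.

**Lemma.** *The functors $\iota$ and $\operatorname{gr}_f$ induce mutually inverse equivalences of $K$-spectra.*

*Proof.* Suppose first that $f$ is the identity. Extend the order to a linear one. Its initial segments define a filtration of the identity functor of $\mathcal S(I)$, split on each object, with associated graded $\iota\operatorname{gr}$. By the additivity theorem ([Q], §3), $\iota\operatorname{gr}$ induces the identity. For general $f$, apply this case to both $I$ and $I_f$. □

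**1.2.** Let $\pi:\tilde Y\to Y$ be a proper map with finite fibers. For $y$ close to $x$ there is a specialization map $s:\pi^{-1}(y)\to\pi^{-1}(x)$.

An *order* on $\pi$ is a closed subpolyhedron of $\tilde Y\times_Y\tilde Y$ that is a partial order on each fiber. Since it is closed, the maps $s$ are monotone. A *filtered local system* is a local system $E$ on $Y$ with a $\pi^{-1}(y)$-filtration on each $E_y$, such that $E_x=s_*E_y$ for $y$ close to $x$.

Triangulate $Y$ so that the ordered fiber is a constant poset $I_\sigma$ over each open simplex $\sigma$. For $\sigma\subset\tau$ we have $s:I_\tau\to I_\sigma$. For a spectrum $M$ put
$$M^\pi=\operatorname*{holim}_\sigma\,(I_\sigma)_+\wedge M.$$
This does not involve the order. It is unchanged by subdivision, because open stars are contractible. The maps $I_\sigma\to\mathrm{pt}$ define $tr:M^\pi\to M^Y$. If $\pi$ is a covering, then $M^\pi=M^{\tilde Y}$ and $tr$ is the transfer.

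By 1.1, coarsening from the discrete order is an equivalence of diagrams $(I_\sigma)_+\wedge K\to K(\mathcal S(I_\sigma))$. The fibers of a filtered local system $E$ define a point of $\operatorname{holim}K(\mathcal S(I_\sigma))$, hence a point $\varepsilon(E)$ of $K^\pi$.

Suppose now that $\pi=pq$, where $p:\bar Y\to Y$ is a covering with an order for which $q$ is monotone. Then $\operatorname{gr}_qE$ is a filtered local system on $\bar Y$ for the map $q$, and $K^q=K^\pi$.

**Proposition.** *(i) One has $tr\,\varepsilon(E)=[E]$. The construction is additive. It commutes with pull-back, with change of ring, and with enlarging the order.*

*(ii) For $\pi=pq$ as above, $\varepsilon(E)=\varepsilon(\operatorname{gr}_qE)$. In particular, if $\pi$ is a covering, then $\varepsilon(E)=[\operatorname{gr}E]$.*

*(iii) If $\pi=pq$ is itself a covering, then the latter path is the composition $\varepsilon(E)=\varepsilon(\operatorname{gr}_qE)=[\operatorname{gr}E]$.*

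*Proof.* (i) follows from the definitions.

For (ii), note that the specialization maps of $p$ are bijective. So for $\sigma\subset\tau$ and a sheet $a$ of $p$, the inclusions of submodules induce an isomorphism from $\operatorname{gr}_a$ computed over $\tau$ to $\operatorname{gr}_a$ computed over $\sigma$. These isomorphisms are transitive. Thus the functors $\operatorname{gr}_q$ form a morphism of diagrams of categories, left inverse to the morphism $\iota$. The identifications of both homotopy limits with $K^\pi$ are given by coarsening, so $\operatorname{gr}_q$ induces the identity of $K^\pi$. For the last assertion take $q=\mathrm{id}$.

(iii) follows from the canonical isomorphism $\operatorname{gr}\operatorname{gr}_q=\operatorname{gr}$, which is the identity on graded objects. □

For a covering $\pi$, applying $tr$ to (ii) gives a path
$$h(E):\ [\pi_*\operatorname{gr}E]=[E].\tag{1.2.1}$$
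In the situation of (iii) one has $q_*\operatorname{gr}_q=\operatorname{gr}q_*$. So $h(E)$ is the transfer of $h(\operatorname{gr}_qE)$ along $p$, followed by $h(q_*E)$.

**1.3.** Suppose $Y$ is the union of subpolyhedra $Y^\circ$ and $D$ with intersection $S$. Assume that $\pi$ is a covering over $Y^\circ$, and that over $D$ it factors as $pq$, with $p:\bar D\to D$ a covering. Fix an order on $q$.

An *abelian datum* $a=(L,F)$ consists of a local system $L$ on $\pi^{-1}Y^\circ$, a filtered local system $F$ for $q$, and an isomorphism $\operatorname{gr}F\cong L$ over $S$. The spectrum $K^\pi$ is the homotopy fiber product of the corresponding spectra for $Y^\circ$ and $D$ over the one for $S$. By 1.2(ii), $\varepsilon(F)$ restricts to $[L]$ over $S$. So $[L]$ and $\varepsilon(F)$ glue to a point $\varepsilon(a)$ of $K^\pi$. No order on $\pi$ is involved here.

Now let $\pi$ carry an order that restricts to the given one on the fibers of $q$, and makes $q$ monotone for some order on $p$. Then a filtered local system $E$ has the abelian datum $a(E)=(\operatorname{gr}E,\operatorname{gr}_qE)$.

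**Corollary.** *One has $\varepsilon(E)=\varepsilon(a(E))$, hence $[E]=tr\,\varepsilon(a(E))$.*

*Proof.* Part (ii) of the proposition gives paths over $Y^\circ$ and over $D$. By (iii) they agree over $S$. □

## 2. The direct image formula

This section contains the proof of 0.1(a).

**2.1.** Let $X$ be a compact smooth manifold, and $B\subset X$ a closed submanifold of codimension 2 transversal to $\partial X$. A *simple branched covering* is a map $\pi:\tilde X\to X$ with the following properties. It is a covering over $X\smallsetminus B$ and over $B$. Near each point it is either a diffeomorphism or the map $(w,t)\mapsto(w^2,t)$, $w\in\mathbb C$. The points of the second kind form the ramification locus $\tilde B$.

Let $D$ be a tubular neighborhood of $B$. *Prongs* are a presentation of each ramified component of $\pi^{-1}D$ as a bundle of discs $|w|\le1$ over a component of $\tilde B$, in which $\pi$ identifies $w$ with $-w$. The structure group is required to be the group $S_3$ generated by $w\mapsto e^{2\pi i/3}w$ and $w\mapsto\bar w$. The *standard order* on the pairs $\{w,-w\}$ is
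$$w<-w\iff w^3\in\mathbb R_{>0}.$$
It is non-discrete over three rays in each normal disc to $B$.

A *spectral network* is an order on $\pi$ that is discrete over a dense open set and standard on the pairs $\{w,-w\}$ near $\tilde B$. An *abelianization* of a local system $E$ is a structure of filtered local system on it such that $\operatorname{gr}_iE$ has rank one for all $i\notin\tilde B$. These lines form a local system $L$ on $\tilde X\smallsetminus\tilde B$.

*Remark.* To compare with [GMN] and [FN], call the locus where the order is not discrete the walls. Off the walls a filtration is an isomorphism $\pi_*L\cong E$. Across a wall with the single relation $i<j$ it changes by $1+\phi$, with $\phi:L_j\to L_i$.

Conversely, a finite system of labeled walls generates an order as soon as the labels of the walls through each point form no oriented cycle. Over $B$, two merging sheets are counted as one and the prongs are disregarded. This holds for the finite generic networks of [GMN]. Any number of walls may meet, and they may cross $B$.

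**2.2.** Let $X^\circ$ be the closure of $X\smallsetminus D$. Put $S=X^\circ\cap D$ and $\bar D=D\times_B\pi^{-1}(B)$, and denote preimages under $\pi$ by a tilde. The map $q:\tilde D\to\bar D$ is a homotopy equivalence; give it the standard order. We are then in the setting of 1.3. From now on, in every abelian datum $L$ has rank one. By 1.2(ii), shrinking $D$ does not change $\varepsilon(a)$.

**Lemma.** *The functor $\operatorname{gr}$ identifies abelian data with the rank one local systems on $\tilde X\smallsetminus\tilde B$ that have monodromy $-1$ around $\tilde B$.*

*Proof.* Only the ramified components of $\tilde D$ matter. On each of the three rays of a normal disc, the filtration of $F$ is a line $\ell_a\subset F$. The sheet that is lower on one ray is upper on the next. So in the sector between the rays $a$ and $b$ the grading is $\ell_a\oplus\ell_b$. Thus $F$ amounts to a module with three pairwise complementary lines.

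The kernel $\ell$ of $\ell_1\oplus\ell_2\oplus\ell_3\to F$ projects isomorphically to each $\ell_a$. Hence $F=\ell\otimes F_0$, where $F_0=\mathbb Z^3/\mathbb Z(1,1,1)$ with its coordinate lines. This identification is $S_3$-equivariant, so it holds along $\tilde B$, with $\ell$ an arbitrary rank one local system on $\tilde B$.

In $F_0$ one has $e_a\equiv-e_c$ modulo $e_b$. A loop around $w=0$ crosses a ray on the upper sheet three times. So $\operatorname{gr}F_0$ has monodromy $(-1)^3=-1$. Every rank one local system on the punctured disc bundle with this monodromy is $\ell\otimes\operatorname{gr}F_0$ for a unique $\ell$. □

**2.3.** A *sign system* is an abelian datum $\delta$ over $\mathbb Z$. Fix one, and put $u=\varepsilon(\delta)\in K(\mathbb Z)^\pi$. By 2.2, every abelian datum over $R$ is $\delta\otimes L'$ for a rank one local system $L'$ on $\tilde X$.

Let $M$ be a $K(\mathbb Z)$-module spectrum. Since $q$ is a homotopy equivalence, $M^{\tilde X}=M^{\tilde X^\circ}\times_{M^{\tilde S}}M^{\bar D}$. Multiplying over $\tilde X^\circ$ and over $\bar D$, we get a pairing $K(\mathbb Z)^\pi\wedge M^{\tilde X}\to M^\pi$. Define
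$$\pi_!:M^{\tilde X}\to M^X,\qquad \pi_!(x)=tr(u\cdot x).$$
This map is natural in $M$. It depends only on $\pi$, the prongs and $\delta$.

**Theorem.** *For an abelian datum $a=\delta\otimes L'$ one has $tr\,\varepsilon(a)=\pi_![L']$. If $a$ comes from an abelianization of $E$ along any spectral network with the given prongs, then $[E]=\pi_![L']$. These homotopies commute with change of ring and with restriction to submanifolds transversal to $B$.*

*Proof.* Tensoring by a module is an additive functor that commutes with coarsening and with $\operatorname{gr}_f$. Hence $\varepsilon(\delta\otimes L')=u\cdot[L']$, which is the first assertion.

For the second one we apply 1.3. We need an order on $p:\bar D\to D$ that makes $q$ monotone. Take the transitive closure of the image of the network; it is a closed subpolyhedron. If $D$ is small, every $y\in D$ specializes to some $x\in B$. The induced map $p^{-1}(y)\to\pi^{-1}(x)$ is bijective and preserves our relation, which is therefore antisymmetric.

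The compatibilities follow from 1.2(i). □

**2.4.** The next lemma shows that $\pi_!$ is a Gysin map.

**Lemma.** *If $X$ is closed, then $M^\pi=M\wedge\tilde X^{-\pi^*TX}$, and $tr$ is the map to $M\wedge X^{-TX}=M^X$ induced by $\pi$.*

*Proof.* Put $\bar S=p^{-1}S$. The fiber of $tr:M^q\to M^{\bar D}$ is the homotopy limit of a diagram that vanishes on the simplices over $B$ and is locally constant on the others. So it does not change when we restrict to $\bar S$. Therefore
$$M^\pi=M^{\tilde X^\circ}\times_{M^{\bar S}}M^{\bar D},$$
where the first factor maps to $M^{\bar S}$ by restriction and transfer. Atiyah duality turns restriction into the boundary map and transfer into projection. So it identifies this fiber product with the homology, twisted by $-TX$, of the space obtained by attaching $\tilde X^\circ$ to $\bar D$ along $\tilde S\to\bar S$. The projection of $\tilde X$ to that space is a homotopy equivalence. □

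By duality on $\tilde X$, the spectrum $K(\mathbb Z)^\pi$ is the cohomology of $\tilde X$ twisted by $T\tilde X-\pi^*TX$, and the pairing of 2.3 is the cup product. The class $u$ equals $[\delta]$ over $\tilde X^\circ$, so it is a generator at every point. In other words, $u$ is a $K(\mathbb Z)$-orientation of $\pi$.

**2.5.** Let $R=\mathbb C$. Suppose $X$ and $\tilde X$ are closed and stably framed, of dimension $n\le3$, and $\pi$ preserves orientations. Over $\tilde X\smallsetminus\tilde B$ the two framings differ by a map $g$ to $SO$. Let $\delta$ be the pull-back by $g$ of the double covering of $SO$, that is, the difference of the two spin structures. The derivative of $w\mapsto w^2$ winds once around $0$, so $\delta$ is a sign system.

**Proposition.** *There is $\kappa_0\in K_n(\mathbb Z)$ such that, for every $a=\delta\otimes L'$,*
$$\int_Xtr\,\varepsilon(a)=\int_{\tilde X}([L']-1)+\kappa_0\quad\text{in }K_n(\mathbb C).\tag{2.5.1}$$

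*Proof.* By 2.4, the framings identify $u$ with a class $v\in K(\mathbb Z)^0(\tilde X)$, and the left side equals $\int_{\tilde X}v\,[L']$. Over $\tilde X^\circ$ one has $v=[\delta]\cdot J(g)^{\pm1}$, where $J$ is the $J$-homomorphism followed by the unit map of $K(\mathbb Z)$. So $v$ has rank one.

The map $J$ sends the generator of $\pi_1SO$ to $-1\in K_1(\mathbb Z)$. By the choice of $\delta$, the determinant class of $v$ in $H^1(\tilde X^\circ,K_1(\mathbb Z))$ vanishes. Restriction from $\tilde X$ to $\tilde X^\circ$ is injective on $H^1$. Hence $v-1$ lifts to $\tau_{\ge2}K(\mathbb Z)$.

The class $[L']-1$ lifts to $\tau_{\ge1}K(\mathbb C)$. The spectrum $\tau_{\ge2}K(\mathbb Z)\wedge\tau_{\ge1}K(\mathbb C)$ has no homotopy in degrees $\le3$, since $K_2(\mathbb Z)\otimes\mathbb C^\times=\mathbb Z/2\otimes\mathbb C^\times=0$. Therefore $(v-1)([L']-1)=0$, and we can take $\kappa_0=\int_{\tilde X}v$. □

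For a flat bundle $E$ on a closed framed 3-manifold $Y$, put $\langle E\rangle=\int_Y([E]-\operatorname{rk}E)$. We use the following known fact: *there is a homomorphism $e:K_3(\mathbb C)\to\mathbb C/\mathbb Z$ such that $CS(Y,E)=e\langle E\rangle$ for all $(Y,E)$.* It is induced by the map of spectra $\tau_{\ge1}K(\mathbb C)\to\Sigma^{-1}ku\,\mathbb C/\mathbb Z$ that sends a flat bundle to its reduced class in differential $K$-theory. See [BNV], Example 6.9, and [Bu]; for homology spheres see [JW].

**Corollary.** *Formula (0.1.2) holds.*

*Proof.* Choose framings that induce the given spin structures. By 2.3 and (2.5.1), $\langle E\rangle-\langle L'\rangle$ is the image of the element $\kappa_0-N\int_X1$ of $K_3(\mathbb Z)=\mathbb Z/48$. The element of order two in this group is $\{-1,-1,-1\}$, which vanishes in $K_3(\mathbb C)$. So the image is killed by 24. Apply $e$. □

## 3. Vertices and the Bloch invariant

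Here we prove 0.1(b). From now on $X$ is a closed connected oriented 3-manifold, with a framing chosen, and $R=\mathbb C$ unless stated otherwise.

**3.1.** We recall a network from [FN]. Let $Z$ be a 3-manifold glued from tetrahedra. Arrange the barycentric coordinates of a point as $t_1\ge t_2\ge t_3\ge t_4$.

Consider the following double covering, branched along the dual graph $t_1=t_2=t_3$. Where $t_2>t_3$, the sheets are the two corners with the largest coordinates. Where $t_1>t_2$, the covering is trivial, with sheets called first and second; on the overlap, the first sheet is the corner with the largest coordinate. Put first $<$ second where $t_1>t_2=t_3$.

Suppose a local system of rank 2 is given a line $\ell_a$ at each corner, the four lines of each tetrahedron being distinct. Then it is abelianized by this network: use $\ell_a\oplus\ell_b$ off the walls, and the line of the first sheet on the walls.

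Over one tetrahedron the covering space is a cone over a torus $T$. As in 2.2, every abelianization there is given by four distinct lines $\ell_0,\dots,\ell_3$ in a plane. Write $\langle ab\rangle$ for the determinant of vectors spanning $\ell_a$ and $\ell_b$. The cross-ratio $z$ is given by
$$z=\frac{\langle02\rangle\langle13\rangle}{\langle12\rangle\langle03\rangle},\qquad 1-z=\frac{\langle01\rangle\langle23\rangle}{\langle21\rangle\langle03\rangle}.$$

Join the centers of the faces $012$ and $013$ across the edge $01$. The preimage of this arc is a circle in $T$. Up to sign, the holonomy of $L$ along a parallel circle is the projection $\ell_0\to\ell_1$ along $\ell_2$, followed by the projection back along $\ell_3$. This equals $z$. Likewise the edge $02$ gives $\pm(1-z)$. The two circles meet once. So for any sign system the class of $(T,L')$ in $H_2(\mathbb C^\times)=\Lambda^2\mathbb C^\times$ is
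$$\pm\,z\wedge(1-z),\tag{3.1.1}$$
with a sign that depends only on the orientation. The same holds rationally over any ring in which $z$ and $1-z$ are units.

A *network with vertices* is defined as in 2.1, except that the branch locus is a graph $\Gamma$ with 4-valent vertices. Near a vertex, two of the sheets together with their order form the above cone, and the others are unbranched. We take for $D$ a small regular neighborhood of $\Gamma$, and give $q$ the standard order along the edges and the above order at the vertices.

Abelian data and $\varepsilon(a)$ are defined by 1.3. The argument of 2.3 gives $[E]=tr\,\varepsilon(a(E))$ for every abelianization. An abelian datum has four lines at each vertex $v$. We number them in a positive order and denote their cross-ratio by $z_v$.

**3.2.** The group $P(\mathbb C)$ is generated by symbols $[z]$, $z\ne0,1$. For any five distinct lines in a plane there is one relation: the alternating sum of their five cross-ratios is zero. The Bloch group $B(\mathbb C)$ is the kernel of the map $P(\mathbb C)\to\Lambda^2\mathbb C^\times$, $[z]\mapsto z\wedge(1-z)$. We use the following facts from [DS], [S2], [W].

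(i) The groups $B(\mathbb C)$, $\Lambda^2\mathbb C^\times$ and $K_2(\mathbb C)$ are $\mathbb Q$-vector spaces. The torsion subgroup of $K_3(\mathbb C)$ is $\mathbb Q/\mathbb Z$.

(ii) There is a surjection $b:K_3(\mathbb C)\to B(\mathbb C)$ whose kernel is generated by the torsion and the symbols $\{x,y,z\}$.

(iii) The composition $H_3(SL_2(\mathbb C))\to H_3(SL(\mathbb C),\mathbb Q)=K_3(\mathbb C)_{\mathbb Q}\to B(\mathbb C)$ is surjective. With the right sign of $b$, it sends a triangulated oriented 3-manifold with a flat bundle, and lines as in 3.1, to the sum of the cross-ratios.

For $x\in K^0(X)$ put $\beta(x)=b\int_Xx$. The *Bloch invariant* of $E$ is $\beta(E)=\beta([E])$. For $SL_2$-bundles it agrees with the map in (iii), because $\int$ is left inverse to the stable Hurewicz map of $BSL(\mathbb C)^+$, which is a rational isomorphism in degree 3.

**3.3. Theorem.** *For every abelian datum $a$ with vertices one has $\beta(tr\,\varepsilon(a))=\sum[z_v]$. In particular, (0.1.3) holds.*

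*Proof.* (a) For a ring $R$ put $A(R)=K(\mathbb Z)\wedge(BR^\times)_+$. Line bundles define a $K(\mathbb Z)$-linear map $A(R)\to K(R)$; let $C(R)$ be its cone. For $i\le3$ one has $\pi_iA(R)_{\mathbb Q}=\Lambda^i(R^\times_{\mathbb Q})$, and the map to $K_i(R)_{\mathbb Q}$ is the symbol map up to sign. By 3.2(ii), the map $K_3(\mathbb C)\to\pi_3C(\mathbb C)_{\mathbb Q}$ equals $jb$ for an injection $j:B(\mathbb C)\to\pi_3C(\mathbb C)_{\mathbb Q}$.

(b) Let $X_0$ be the complement of small open balls around the vertices. Its preimage is an oriented 3-manifold. So it is spin and has a sign system $\delta$; write $a=\delta\otimes L'$ over $X_0$. The classifying map of $L'$ lifts $[L']$ to $A(\mathbb C)$. By 2.3 and the naturality of $\pi_!$, this lifts $tr\,\varepsilon(a)$ to $A(\mathbb C)$ over $X_0$.

So the image of $tr\,\varepsilon(a)$ in $C(\mathbb C)^X$ is trivialized over $X_0$. Its integral is therefore a sum of terms $\lambda_v\in\pi_3C(\mathbb C)$, one for each ball. Since 2.3 commutes with restriction, $\lambda_v$ depends only on $a$ over the ball and on $\delta$ over its boundary. It is the sum of the contributions of the cone and of the unbranched sheets. The latter are zero, since for them the lifting extends over the ball.

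(c) Put $O=\mathbb Q[t,t^{-1},(1-t)^{-1}]$. Four lines in $O^2$ with cross-ratio $t$ define, in the same way, a class $\lambda\in\pi_3C(O)_{\mathbb Q}$. The term $\lambda_v$ is its image under $t\mapsto z_v$.

The group $K_3(O)=K_3(\mathbb Q)\oplus K_2(\mathbb Q)^2$ is torsion. So $\lambda$ is determined by its boundary $\partial\lambda\in\pi_2A(O)_{\mathbb Q}$, which is, up to sign, the integral of the lifting over the boundary sphere. To compute it we can replace $K(\mathbb Z)$ by $H\mathbb Q$. Then $\pi_!$ becomes the usual Gysin map, and $\partial\lambda$ becomes the class $\pm t\wedge(1-t)$ of (3.1.1).

Hence $\lambda$ does not depend on $\delta$. Denote by $\lambda(z)$ its image under $t\mapsto z$. We have shown that
$$j\,\beta(tr\,\varepsilon(a))=\sum\lambda(z_v),\qquad\partial\lambda(z)=\pm z\wedge(1-z).\tag{3.3.1}$$

(d) Apply (3.3.1) to the trivial bundle of rank 2 on $S^3$, with the network of 3.1. Presenting $S^3$ as the double of a tetrahedron, we see that $\lambda$ changes sign under odd permutations of the four lines. Presenting it as the boundary of a 4-simplex, we then get the five-term relation. So $\lambda$ defines a homomorphism on $P(\mathbb C)$.

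Next apply (3.3.1) to all flat $SL_2$-bundles on closed triangulated 3-manifolds. These represent all of $H_3(SL_2(\mathbb C))$. By 3.2(iii), $\lambda=j$ on $B(\mathbb C)$.

Finally, let $a$ be arbitrary, and put $\xi=\sum[z_v]$. Since $\partial j=0$, (3.3.1) shows that $\xi\in B(\mathbb C)$. Then $j(\xi)=\lambda(\xi)=j\,\beta(tr\,\varepsilon(a))$, and $j$ is injective. □

## 4. Existence of networks

We prove 0.1(c) in two steps. We first build the walls for an abelian datum with the right $K$-theory class, and then find such a datum.

**4.1.** Let $A=\bigoplus_{i\in I}A_i$ and $E$ be vector spaces of the same dimension. Define a simplicial complex $V(A,E)$ as follows. Its vertices are the isomorphisms $\theta:A\to E$. A finite set of them spans a simplex if, for some order on $I$, all the maps $\theta^{-1}\theta'-1$ send each $A_j$ to $\bigoplus_{i<j}A_i$.

A simplex has a least such order. For that order, its vertices all define the same filtration on $E$ and the same isomorphism $\operatorname{gr}E=A$. To a point of $V(A,E)$ we assign the order and the filtration of the simplex spanned by the vertices where its barycentric coordinate is maximal. At nearby points this simplex can only shrink. So we get a filtered local system on $V(A,E)$, and (1.2.1) gives a map
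$$h:V(A,E)\to\Pi([A],[E])$$
to the space of paths in $K$ from $[A]$ to $[E]$.

By additivity, $h$ is compatible with adding a line $\mathbb C$ to both $A$ and $E$, with a new index in $I$. Let $V^{st}$ be the union of the complexes so obtained.

All this applies in families. Let $A$ be the direct image of a local system on a covering of a compact polyhedron $Y$, and let $E$ be a local system on $Y$. Then $h$ is a map of bundles over $Y$. A piecewise linear section of the bundle $V(A,E)$ yields an order on the covering and a filtration of $E$ with $\operatorname{gr}E=A$. The path (1.2.1) of this filtration is the image of the section under $h$.

**Lemma.** *(i) If the $A_i$ are lines, then $h:V^{st}\to\Pi$ is a weak equivalence.*

*(ii) In general it is bijective on $\pi_0$ and surjective on $\pi_1$.*

*(iii) Every filtration of $E$ over $Y$ with $\operatorname{gr}E=A$ is obtained, by enlarging the order, from a section whose order is discrete over a dense open set.*

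*Proof.* (i) We can take $A=E=\mathbb C^N$. The homotopy quotient $\mathcal X$ of $V^{st}$ by $GL(\mathbb C)$ is Volodin's space, the union of the classifying spaces of the unipotent triangular subgroups for all orders. Suslin's theorem [S1] says that *$\mathcal X$ is acyclic and is the homotopy fiber of $BGL\to BGL^+$.*

Applied over $\mathcal X$, (1.2.1) is a null-homotopy of $\mathcal X\to BGL^+$. The map $h$ is the induced map from $V^{st}$, the fiber of $\mathcal X\to BGL$, to $\Omega BGL^+$. Since $\mathcal X$ is acyclic, any two null-homotopies differ, up to homotopy, by a fixed loop. So $h$ is an equivalence.

(ii) Split the $A_i$ into lines, and let $V_1$ be the resulting stable complex. It contains $V^{st}$ and has the same vertices. The two maps $h$ agree by 1.2(iii). By (i), it suffices to deform each edge of $V_1$ into $V^{st}$, keeping its ends fixed.

Each coset of a unipotent triangular group spans a contractible subcomplex. So we can replace the edge by a path of edges given by elementary matrices $e_{rs}(c)$. Such an edge lies in $V^{st}$ unless the lines $r$ and $s$ lie in the same $A_i$. In that case choose one of the added lines $t$. Inside the unipotent group of the order $r<t<s$ one has $e_{rs}(c)=[e_{rt}(c),e_{ts}(1)]$, and the four edges of this commutator lie in $V^{st}$.

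(iii) Triangulate $Y$ as in 1.2. Over each maximal simplex $\tau$ choose a splitting $\theta_\tau:A\to E$ of the filtration. For any simplex $\sigma$, the $\theta_\tau$ with $\tau\supset\sigma$ all split the filtration over $\sigma$. So they span a simplex $\Theta_\sigma$, whose order is contained in that of $I_\sigma$.

Send the barycenter of $\sigma$ to the barycenter of $\Theta_\sigma$, and extend linearly over the barycentric subdivision. At an interior point of $\sigma$, the maximal coordinates are exactly those of $\Theta_\sigma$. This is the required section. □

**4.2. Proposition.** *Let $a$ be an abelian datum with vertices, and $E$ a flat bundle with $[E]=tr\,\varepsilon(a)$ in $K^0(X)$. Then, for some $k$, the datum obtained from $a$ by adding $k$ trivial sheets comes from an abelianization of $E\oplus\mathbb C^k$.*

*Proof.* We work with $V^{st}$. By compactness, every section we construct uses only finitely many added sheets.

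Write $a=(L,F)$, and choose a path from $tr\,\varepsilon(a)$ to $[E]$. It consists of a path $H^\circ:[\pi_*L]=[E]$ over $X^\circ$ and a path $H_D:[p_*F]=[E]$ over $D$. Over $S$, the path $H^\circ$ is homotopic to the transfer of $h(F)$ followed by $H_D$.

First consider the bundle $V^{st}(p_*F,E)$ over $D$. By 4.1(ii), the homotopy fibers of $h$ are connected. Since $D$ retracts to the graph $\Gamma$, there is a section whose image is homotopic to $H_D$. It gives an order on $p$ and a filtration of $E$ with associated graded $F$. By 4.1(iii), we can assume that this order is discrete over a dense open set.

Now order the fibers of $\pi$ over $D$ lexicographically: $i<j$ if $q(i)<q(j)$, or if $q(i)=q(j)$ and $i<j$ in the order of $q$. Refine the filtration of $E$ by that of $F$, using any splitting. Two splittings differ by a matrix that is triangular for the lexicographic order, so the result is well defined. We get an abelianization over $D$ with $\operatorname{gr}_qE=F$.

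Over $S$, its path $h(E)$ is homotopic to $H^\circ$, by the last sentence of 1.2. By 4.1(iii), its filtration over $S$ comes from a section of $V^{st}(\pi_*L,E)$, with a possibly smaller order. The image of this section under $h$ extends to $X^\circ$, because $H^\circ$ is defined there. By 4.1(i), the section itself extends to $X^\circ$, and we can take the extension piecewise linear. Applying 4.1(iii) again, we get an abelianization over $X^\circ$ whose order is discrete over a dense open set.

Over $S$, this order is contained in the one from $D$, and the filtrations agree after coarsening. So the union of the two orders is a network, and the two filtrations define the required abelianization. □

**4.3.** For an abelian datum $a$ put $c(a)=tr\,\varepsilon(a)-\deg\pi$. It lies in the group $\tilde K^0(X)$ of classes of rank zero.

We use the following theorem from [BE], §6. *Let $Y$ be a compact connected oriented 3-manifold with connected non-empty boundary. Then every simple branched covering $\partial Y\to S^2$ of degree at least 3, with at most one ramification point in each fiber, extends to a simple branched covering of the 3-ball by $Y$.* In particular, every closed connected oriented 3-manifold is a simple branched covering of $S^3$.

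**Proposition.** *Let $x\in\tilde K^0(X)$, and suppose $\beta(x)=[z_1]+\dots+[z_m]$. Then $x=c(a)$ for an abelian datum $a$ with $m$ vertices, whose cross-ratios are $z_1,\dots,z_m$.*

*Proof.* Two branch graphs can be made disjoint by a small isotopy. We can then take the disjoint union of the coverings, and $c$ is additive. So the classes $c(a)$ of data without vertices form a monoid $\Sigma$. By 3.3, $\Sigma\subset\operatorname{Ker}\beta$. In (a) and (b) we show that $\Sigma=\operatorname{Ker}\beta$.

Let $\tilde K^0(X)\supset\Phi^2\supset\Phi^3$ be the skeletal filtration. The map $\int_X$ identifies $\Phi^3$ with $K_3(\mathbb C)$.

(a) *$\Sigma$ contains $\Phi^3\cap\operatorname{Ker}\beta=\operatorname{Ker}b$.* Let $L'$ be a flat line bundle on a closed connected framed 3-manifold $Y$. Present $Y$ as a simple branched covering of $S^3$, and choose prongs. Pull the resulting datum back along a collapse $X\to S^3$ of degree one that is a homeomorphism near the branch locus. By (2.5.1), $\Sigma\cap\Phi^3$ contains an element $\langle L'\rangle+\kappa'$ with $24\kappa'=0$.

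Take for $Y$ a lens space with fundamental group $\mathbb Z/r$, and for $L'$ a faithful character. Then $\langle L'\rangle$ is torsion, since it comes from the reduced stable homotopy of $B\mathbb Z/r$. Also $2e\langle L'\rangle$ is, up to sign, the self-linking number of $c_1(L')$, which has order $r$. So $\Sigma$ contains torsion elements whose orders are divisible by any given integer. It therefore contains the whole torsion subgroup $\mathbb Q/\mathbb Z$.

Take for $Y$ a 3-torus, with holonomies $s_1,s_2,s_3$. Then $\langle L'\rangle=\pm\{s_1,s_2,s_3\}$ modulo torsion. The negative of a symbol is a symbol, so the claim follows from 3.2(ii).

(b) The identity covering, with an arbitrary flat line bundle, realizes every class modulo $\Phi^2$.

The group $\Phi^2/\Phi^3$ is a subquotient of $H^2(X,K_2(\mathbb C))=H_1(X)\otimes K_2(\mathbb C)$. So it is generated, as a monoid, by the classes $f^*\{s_1,s_2\}$. Here $f:X\to S^2$ is the collapse map of a framed knot, and $\{s_1,s_2\}$ is viewed in $\tilde K^0(S^2)=K_2(\mathbb C)$.

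Consider the double branched covering of $S^2$ by a torus, with $L'$ of holonomies $s_1,s_2$. By (2.5.1) its class is $\pm\{s_1,s_2\}$, since $K_2(\mathbb C)$ has no torsion. Choose the branch points among the regular values of $f$, and pull back. We see that $\Sigma$ realizes every element of $\Phi^2/\Phi^3$.

Thus any element of $\operatorname{Ker}\beta$ is the sum of an element of $\Sigma$ and an element of $\Phi^3$. The latter lies in $\operatorname{Ker}\beta$, hence in $\Sigma$ by (a).

(c) It remains, for $m\ge1$, to find one datum $a_1$ with the prescribed vertices. Indeed, $\beta(x-c(a_1))=0$ by 3.3, so that $x-c(a_1)\in\Sigma$. As in (a), it suffices to construct $a_1$ over $S^3$.

Glue $m$ tetrahedra in a chain to form a ball $Z\subset S^3$. Choose lines at the corners, one after another, so that the cross-ratios are $z_1,\dots,z_m$. Let $Y_0$ be the double covering of 3.1, with small open cones at the vertices removed. It is a boundary connected sum of the manifolds $T_i\times[0,1]$; let $G$ be its outer boundary.

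Choose a spin structure on $Y_0$ that has Arf invariant zero on each torus $T_i$. It defines $\delta$, hence $L'$. Since $\mathbb C^\times$ is divisible, the spin bordism class of $(G,L')$ is determined by the Arf invariant and the class in $H_2(\mathbb C^\times)$. The first is zero. By (3.1.1), the second is $\pm\sum z_i\wedge(1-z_i)$, which is zero because $\beta(x)\in B(\mathbb C)$. So $G$ bounds a connected spin 3-manifold $Y_1$ over which $L'$ extends.

Add a trivial third sheet over $Z$, and join it to one of the other two along a small unknotted branch arc with ends on $\partial Z$. This changes $Y_0$ by a boundary connected sum with a ball, and it makes $G\to\partial Z$ a simple branched covering of degree 3. By [BE], it extends to a simple branched covering of the complementary ball by $Y_1$.

We now have a branched covering of $S^3$ with $m$ vertices. The prongs given near the vertices extend along the edges, since any two triples of rays at equal angles differ by a rotation. On closed components of the branch locus we choose any prongs. The spin structure of $Y_0\cup Y_1$ defines a sign system $\delta$, and near the vertices $\delta\otimes L'$ is the line bundle we started from. By 2.2, this is the required datum $a_1$. □

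**4.4. Theorem.** *Let $E$ be a flat complex bundle on $X$, and let $z_1,\dots,z_m\in\mathbb C\smallsetminus\{0,1\}$, $m\ge0$. The following are equivalent:*

*(i) $\beta(E)=[z_1]+\dots+[z_m]$ in $P(\mathbb C)$;*

*(ii) for some $k$, the bundle $E\oplus\mathbb C^k$ has an abelianization along a network with $m$ vertices, whose cross-ratios are $z_1,\dots,z_m$.*

*Proof.* A trivial summand does not change $\beta$, so (ii) implies (i) by 3.3. Assume (i). By 4.3, $[E]-\operatorname{rk}E=c(a)$ for a datum $a$ with the given vertices. Adding trivial summands to $E$ or trivial sheets to $a$, we make the ranks equal. Now apply 4.2. □
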